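\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tC}{\widetilde C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{\mathbf{dim}}}
\DeclareMathOperator{\wt}{wt}
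\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Irr}{Irr}

\title{Level $0$ crystals and curves on Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

This paper gives a geometric construction of level $0$ crystals for quantum affine algebras of type $ADE$. Let $\Gamma\subset SL_2(\CC)$ be a finite group and $C$ a germ of reduced curve, with $r$ branches, on $\CC^2/\Gamma$. The $\Gamma$-stable fractional ideals of the plane curve lying over $C$ form a variety $\LL$, the local compactified Jacobian of an orbifold curve. We prove that its part of any given weight is equidimensional (Theorem~\ref{equi}). Hecke modifications make the set $\Irr\LL$ of irreducible components a crystal for the affine Lie algebra attached to $\Gamma$ (Theorem~\ref{crystal}). The main result identifies this crystal (Theorem~\ref{main}):
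\[
 \Irr\LL/\ZZ^r\;\simeq\;\bigotimes_{i}\,(B^{i,1})^{\otimes(\tC\cdot E_i)} .
\]
Here $B^{i,1}$ is the crystal of the $i$th level $0$ fundamental representation, the $E_i$ are the exceptional curves of the minimal resolution, and $\tC$ is the strict transform of $C$. The singularities of $C$ are arbitrary.

We also take sheaves of rank $s$ on a curve whose strict transform is a disc transversal to $E_\ell$. For every $\ell$ and $s$ this gives a simple crystal with the classical decomposition of the Kirillov--Reshetikhin module. Unions of such curves give tensor products, and the combinatorial $R$-matrix is just a change in the order of the branches (Theorems~\ref{tensor} and~\ref{KR}). We prove that this crystal is the Kirillov--Reshetikhin crystal $B^{\ell,s}$ in types $A$ and $D$, at the minuscule nodes of type $E$, and at all nodes if $s=1$. In the other cases of type $E$ we construct the crystal but do not show that it comes from a crystal base.

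The proofs use the derived McKay correspondence, which splits a fractional ideal into a sheaf on $\tC$ and a nilpotent module over the preprojective algebra. For a very general curve we compute the Kashiwara operators from a generic projective presentation. Semicontinuity and a counting argument then show that they do not depend on the curve.

Crystals were realized by irreducible components in \cite{KS} for $\B(\infty)$ and in \cite{N1,S} for highest weight modules. We borrow the Grassmannian fibrations of these papers, and the idea of tensor product varieties from \cite{M,N2}. At level $0$, uniform combinatorial models are known for $s=1$ \cite{HN,LNSSS} and for the nodes conjugate to $0$ \cite{JS}. A uniform construction for all $\ell,s$ is stated as an open problem in \cite{JS}. In type $A$ there is a description by quiver varieties of finite type \cite{KuS}. The closest geometric work is the preprint \cite{BM}. It obtains crystals on components of fibers of Beauville--Mukai systems from modifications by the sheaves $\cO(-1)$ on rational curves, which correspond to our operators of index $i\ne0$. For cyclic $\Gamma$ our varieties include the affine Springer fibers of $GL_d$, whose components were counted in \cite{T,KT}. Theorem~\ref{main} refines this count to an isomorphism of crystals and extends it to all $\Gamma$.

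Our starting point was \cite{HN}. Hernandez and Nakajima ask there for a description of the level $0$ monomials and of Kashiwara's automorphism $z_\ell$, and for the relation between these crystals and $q$--characters. In our model $z_\ell^{-1}$ is multiplication by a uniformizer of the curve, and a monomial is a Hilbert function (Corollary~\ref{mono}). The quiver variety of finite type which computes the $q$--character is one stratum of $\LL$, and its Betti numbers count the components of all the strata (Corollary~\ref{betti}).

\section{Background}

We collect the facts we need on crystals and preprojective algebras. A \emph{generic} point is one outside a suitable countable union of proper closed subsets.

\subsection{Level $0$ crystals}\label{lev0}
Let $\g$ be a simple Lie algebra of type $ADE$ and $\hat\g$ its untwisted affinization. We use the standard notations $I=\{0,\dots,n\}$, $I_0=I\setminus\{0\}$, $\alpha_i$, $h_i$, $\Lambda_i$, $Q\supset Q^+$ and $\delta=\sum a_i\alpha_i$. Weights lie in $P_{\mathrm{cl}}=\bigoplus\ZZ\Lambda_i$ unless we say otherwise. Those of level $0$ are identified with weights of $\g$, so that $\varpi_i=\Lambda_i-a_i\Lambda_0$ is a fundamental weight. The invariant form satisfies $(\alpha_i,\alpha_i)=2$. Tensor products follow Kashiwara's convention.

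A crystal is \emph{regular} if for each $J\subsetneq I$ it is a union of crystals $\B_J(\nu)$ of finite dimensional simple $\g_J$-modules. A finite regular crystal of level $0$ is \emph{simple} if some weight $\lambda$ occurs exactly once and every extremal element has a weight conjugate to $\lambda$. Simple crystals are connected, and their tensor products are simple \cite{AK,K2}.

We write $B^{\ell,s}$ for the crystal of the Kirillov--Reshetikhin module of highest weight $s\varpi_\ell$, when it is known to exist. The crystal $B^{\ell,1}$ is simple. The extremal weight crystal $\B(\varpi_\ell)$ is its affinization, and $B^{\ell,1}=\B(\varpi_\ell)/z_\ell$ for an automorphism $z_\ell$ of weight $\delta$ \cite{K2}. For $\lambda=\sum\lambda_i\varpi_i$ with $\lambda_i\ge0$, put
\[
 B_\lambda=\bigotimes_{i\in I_0}(B^{i,1})^{\otimes\lambda_i},
\]
and let $u$ be its element of weight $\lambda$.

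In $\B(\infty)\otimes T_\lambda\otimes\B(-\infty)$ we have
\begin{equation}\label{phi}
 \varphi_i(b\otimes t_\lambda\otimes u_{-\infty})=\max\bigl(0,\varphi_i(b)+\lambda(h_i)\bigr).
\end{equation}
The operator $\tf_i$ acts on $b$ if this number is positive, and gives $0$ otherwise. The connected component of $u_\infty\otimes t_\lambda\otimes u_{-\infty}$ is that of the generator of $\B(\lambda)$ \cite{K1}. By \cite[Theorem~4.16]{BN} it is isomorphic to the component of the product of the generators in $\bigotimes\B(\varpi_i)^{\otimes\lambda_i}$. So for every word $f$ in the $\tf_i$,
\begin{equation}\label{words}
 fu\ne0\text{ in }B_\lambda\iff f(u_\infty\otimes t_\lambda\otimes u_{-\infty})\ne0 .
\end{equation}
These words determine the crystal.

\begin{lem}\label{auto}
Let $B'$ be a regular crystal with the same character as $B_\lambda$, and $u'$ its element of weight $\lambda$. Suppose that $fu\neq0\iff fu'\ne0$ for all words $f$ in the $\tf_i$. Then $B'\simeq B_\lambda$.
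\end{lem}

\begin{proof}
Give the arrow $b\to\tf_ib$ of $B_\lambda$ the positive mass $a_i\varphi_i(b)(\eps_i(b)+1)$. At each $b$ the outgoing mass minus the incoming mass is $\sum a_i(\varphi_i(b)-\eps_i(b))=0$. So every arrow lies on an oriented cycle. As $B_\lambda$ is connected, any element can be sent to any other by a word.

Suppose that $f_1u$ and $f_2u$ are nonzero and have the same weight. Choose $f$ with $ff_1u=u$. Since the $\tf_i$ are injective and the weight $\lambda$ occurs once, $f_2u=f_1u$ if and only if $ff_2u\ne0$. The same holds for $u'$, with the same $f$. Hence $f_1u\mapsto f_1u'$ is a well-defined injection commuting with the $\tf_i$. It is onto by cardinality.
\end{proof}

\subsection{The McKay correspondence}
Let $\Gamma\subset SL_2(\CC)$ be the finite group of the type of $\g$, and put $A=\CC[[x,y]]^\Gamma$. Let $Y\to X=\operatorname{Spec}A$ be the minimal resolution, $E_i$ ($i\in I_0$) the exceptional curves, and $E=\sum_{i\in I_0}a_iE_i$. The tautological bundles $P_i$ ($i\in I$) on $Y$ are globally generated. They satisfy $P_0=\cO_Y$, $\operatorname{rank}P_i=a_i$ and $\deg P_i|_{E_j}=\delta_{ij}$. The algebra $\Pi=\operatorname{End}(\bigoplus P_i)$ is the completed preprojective algebra of $\hat\g$. It is Morita equivalent to $\CC[[x,y]]\rtimes\Gamma$ \cite{CBH}.

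The functor $\mathrm{RHom}(\bigoplus P_i,-)$ is a derived equivalence \cite{KV,VdB}. We use it to regard finitely generated $\Pi$-modules as complexes on $Y$. By \cite[\S3]{VdB} they are the complexes $M$ such that
\[
 \cH^k(M)=0\ (k\ne-1,0),\quad H^0(Y,\cH^{-1}(M))=0,\quad \cH^0(M)\text{ is globally generated}.
\]
Such a module has the submodule $\cH^{-1}(M)[1]$, with quotient $\cH^0(M)$. The $P_i$ are the indecomposable projective modules, and the simple modules are
\[
 S_0=\cO_E,\qquad S_i=\cO_{E_i}(-1)[1]\quad(i\in I_0).
\]
A globally generated sheaf has no $H^1$. A module $N$ of finite length has a dimension vector $\dv N\in Q^+$, which is $\delta$ for the structure sheaf of a point. We have $\Ext^k(N,M)\simeq\Ext^{2-k}(M,N)^*$, and the Euler form $\chi$ on modules of finite length is $(\ ,\ )$. We write $\soc_iN$ for the $S_i$-isotypic part of the socle.

\subsection{Nilpotent varieties}
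Let $\Lambda(v)$ be the variety of $\Pi$-modules of dimension vector $v$, and $G_v$ its base change group. It has pure dimension $\dim G_v-(v,v)/2$ \cite{L1}. We use three further results.

(1) The components $\Lambda_b$ of $\Lambda(v)$ are indexed by the $b\in\B(\infty)$ of weight $-v$ \cite{KS}. For $N$ generic in $\Lambda_b$ we have $\eps_i(b)=\dim\Hom(S_i,N)$ and $\eps_i^*(b)=\dim\Hom(N,S_i)$. Moreover $N/\soc_iN$ is generic in the component of $\te_i^{\max}b$, and dually for the operators $\te_i^*$.

(2) Let $\n\subset\hat\g$ be generated by the $f_i$ ($i\in I$). Then $U=U(\n)$ is a convolution algebra of constructible functions on the $\Lambda(v)$, where we evaluate the right factor on the quotient module. The generic values $\rho_b$ on the $\Lambda_b$ form a basis of the graded dual of $U$. Those with $\eps_i^*(b)\le m$ span the annihilator of $Uf_i^{m+1}$ \cite{L2}.

(3) Let $\theta\colon Q\to\ZZ$ be linear. Let $\cT_\theta$ be the class of modules of finite length whose nonzero quotients all have $\theta>0$. Let $\mathcal F_\theta$ be the class of those whose submodules all have $\theta\le0$. This is a torsion pair defined by open conditions. Taking the torsion and torsion free parts of a generic module gives a bijection from $\B(\infty)$ to the set of pairs of components lying generically in $\cT_\theta$ and in $\mathcal F_\theta$ \cite[Theorem~4.4]{BKT}.

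Put
\[
 \B(\theta,\lambda)=\{b\in\B(\infty)\mid\Lambda_b\text{ meets }\cT_\theta,\ \eps_i^*(b)\le\lambda_i\text{ for all }i\in I_0\}.
\]
Let $\n_{\le}$ (resp.\ $\n_>$) be the sum of the root spaces $\n_{-\gamma}$ with $\theta(\gamma)\le0$ (resp.\ $\theta(\gamma)>0$).

\begin{lem}\label{count}
The set $\B(\theta,\lambda)$ and the space $U/(U\n_\le+\sum_{i\in I_0}Uf_i^{\lambda_i+1})$ have the same $Q$-graded character.
\end{lem}

\begin{proof}
If $\Lambda_b$ meets $\cT_\theta$, then $\rho_b$ kills $U\n_\le$. So the character of the set of these $b$ is bounded by that of $U(\n_>)$. In the same way the character of the components meeting $\mathcal F_\theta$ is bounded by that of $U(\n_\le)$. By (3) and the PBW theorem both bounds are equalities. Thus the first family of $\rho_b$ spans the annihilator of $U\n_\le$. Now apply (2).
\end{proof}

\subsection{Two torsion classes}
For $\ell\in I_0$ we define linear forms $\theta_0$ and $\theta_\ell$ by
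\[
 \theta_0(\alpha_i)=1,\quad\theta_\ell(\alpha_i)=\delta_{i\ell}\quad(i\in I_0),\qquad\theta_0(\delta)=0,\quad\theta_\ell(\delta)=-1 .
\]
Write $\g=\n^-\oplus\mathfrak b$ and $\n=\n^-\oplus t\g[t]$. For $\theta_0$ we have $\n_\le=t\mathfrak b[t]$, and the space in Lemma~\ref{count} is the graded local Weyl module $W^{\mathrm{loc}}(\lambda)$ of $\g[t]$. Its character is that of $B_\lambda$ \cite{FL}.

For $\theta_\ell$ the Lie algebra $\n_\le$ is generated by $t\mathfrak b[t]$, $f_\ell\otimes t$ and the $f_i$ with $i\ne0,\ell$. For $\lambda=s\varpi_\ell$ we therefore get the quotient $W^{\mathrm{KR}}(s\varpi_\ell)$ of $W^{\mathrm{loc}}(s\varpi_\ell)$ in which $f_\ell\otimes t$ kills the generator. Its character is that of the Kirillov--Reshetikhin module \cite{DFK,Na}.

Let $\deg b$ be the coefficient of $\alpha_0$ in $-\wt b$. We have shown that
\begin{equation}\label{chars}
\begin{aligned}
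 \sum_{b\in\B(\theta_0,\lambda)}t^{\deg b}e^{\lambda+\wt b}&=\operatorname{ch}_tW^{\mathrm{loc}}(\lambda),\\
 \sum_{b\in\B(\theta_\ell,s\varpi_\ell)}t^{\deg b}e^{s\varpi_\ell+\wt b}&=\operatorname{ch}_tW^{\mathrm{KR}}(s\varpi_\ell).
\end{aligned}
\end{equation}
In particular these sets are finite. We now describe the two classes on $Y$. Put $\cT=\cT_{\theta_0}$.

\begin{lem}\label{tors}
Let $N$ be a module of finite length.

\textup{(1)} $N\in\cT$ if and only if $\cH^0(N)=0$, that is, $N=\cN[1]$ for a sheaf $\cN$ without sections. Such a sheaf is zero or pure of dimension $1$.

\textup{(2)} $N\in\cT_{\theta_\ell}$ if and only if $N=\cN[1]\in\cT$ and $\Hom(\cN,\cO_{E_i}(-1-\delta_{i\ell}))=0$ for all $i\in I_0$.
\end{lem}

\begin{proof}
(1) The number $-\theta_0(\dv N)$ is the sum of the multiplicities of the complex $N$ along the $E_i$. So $\theta_0\le0$ on the quotient $\cH^0(N)$, and $\theta_0>0$ on a nonzero module $\cN[1]$. The condition $\cH^0=0$ passes to quotient modules, and the assertion follows.

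(2) Let $L=\det P_\ell$, which is globally generated. We have $\theta_\ell(\dv N)=-\chi(Y,N\otimes L)$. This is negative on the quotient $\cH^0(N)$ unless that quotient is zero. So we may assume $N=\cN[1]$. Let $\cG\otimes L$ be the quotient of $\cN\otimes L$ by the subsheaf generated by its sections. It has no sections, and hence $\cG$ has none. Thus $\cG[1]$ is a quotient module of $N$ with $\theta_\ell\le0$. If $N\in\cT_{\theta_\ell}$, then $\cG=0$. So $\cN\otimes L$ is globally generated and has no nonzero map to any $\cO_{E_i}(-1)$.

Conversely, assume that there is no such map. Then the module $\cG\otimes L[1]$ has no simple quotient, so $\cG=0$. Hence $\theta_\ell(\dv N)=\dim H^0(\cN\otimes L)>0$ if $N\ne0$. Our assumption passes to quotient modules, because the $\cO_{E_i}(-1-\delta_{i\ell})[1]$ are modules. Therefore $N\in\cT_{\theta_\ell}$.
\end{proof}

\section{Varieties of lattices}

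We define the varieties and determine their components as a set.

\subsection{Construction}
Let $C\subset X$ be a reduced curve with branches $C_1,\dots,C_r$. Let $K=\prod K_k$ be its total ring of fractions, and $\tC\subset Y$ its strict transform. Let $V=\bigoplus K_k^{s_k}$ with $s_k\ge1$, and put
\[
 G=\operatorname{Aut}_K(V),\qquad\lambda=\sum_{i\in I_0}\lambda_i\varpi_i,\qquad\lambda_i=\sum_ks_k(\tC_k\cdot E_i).
\]
A \emph{curvette at $E_\ell$} is a branch whose strict transform is smooth, is transversal to $E_\ell$ and meets no other $E_i$. We always assume that we are in one of the following two cases.
\begin{enumerate}
\item[(I)] All $s_k$ are equal to $1$, and $C$ is arbitrary.
\item[(II)] The branches are curvettes with disjoint strict transforms, and the $s_k$ are arbitrary.
\end{enumerate}

View $V$ as a quasi-coherent sheaf on $Y$, and put $\cK=\Hom(\bigoplus P_i,V)$.

\begin{defi}
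A \emph{lattice} is a finitely generated $\Pi$-submodule $\Omega\subset\cK$ which spans $\cK$ over $K$. The set of lattices is denoted by $\LL=\LL(V)$.
\end{defi}

Equivalently, $\LL$ consists of the $\Gamma$-stable $\CC[[x,y]]$-lattices in $V\otimes_A\CC[[x,y]]$. It is an increasing union of projective varieties, and $G$ acts on it. Constructibility of subsets and maps is tested on these varieties.

We have $\Ext^*(S_i,\cK)=0$. Hence $\Ext^2(\Omega,S_i)=\Hom(S_i,\Omega)^*=0$, so a lattice has projective dimension at most $1$. Put
\[
 \varphi_i(\Omega)=\dim\Hom(\Omega,S_i),\qquad
 \eps_i(\Omega)=\dim\Ext^1(\Omega,S_i)=\dim\soc_i(\cK/\Omega),
\]
and $\wt\Omega=\sum_i(\varphi_i(\Omega)-\eps_i(\Omega))\Lambda_i$. If $\Omega'\subset\Omega$, then $\wt\Omega'=\wt\Omega-\dv\Omega/\Omega'$ in $P_{\mathrm{cl}}$. Let $\LL_\mu$ be the set of lattices of weight $\mu$, and put
\[
 d(\mu)=\tfrac12\bigl((\lambda,\lambda)-(\mu,\mu)\bigr).
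\]

\subsection{Decomposition of a lattice}
Let $\cJ$ be the space of coherent $\cO_{\tC}$-submodules $F\subset V$ which span $V$. As $\tC$ is affine, each $F$ is globally generated and so is a lattice. The locally free $F$ form one $G$-orbit. In case (II) this orbit is all of $\cJ$, which is a product of affine Grassmannians. In case (I), $\cJ$ is a product of affine Springer fibers, one for each plane curve germ of $\tC$. The orbit $K^\times/\cO_{\tC}^\times$ is then open and dense in $\cJ$ by \cite{KL} and \cite[Corollaire~4.16.2]{Ngo}. Its dimension is the delta invariant $\delta_{\tC}$, and its group of components is $\ZZ^r$.

Each $F\in\cJ$ has a locally free resolution of length $1$ on $Y$. Put $F^D=\mathcal Ext^1(F,\cO_Y)$. If $\cN$ is pure of dimension $1$ and supported on $E$, then
\begin{equation}\label{ext}
 \Ext^1(F,\cN)=H^0(F^D\otimes\cN),\qquad\Ext^k(F,\cN)=0\quad(k\ne1).
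\end{equation}
Taking $\cN=\cO_E$ and $\cN=\cO_{E_i}(-1)$, we get
\begin{equation}\label{wtF}
 \wt F=\lambda,\qquad\varphi_0(F)=0,\qquad\eps_i(F)=0\quad(i\in I_0).
\end{equation}
For $N\in\cT$ we get $\Ext^{>0}(F,N)=0$ and $\dim\Hom(F,N)=(\lambda,\dv N)$.

A lattice $\Omega$ has no nonzero submodule of finite length. So $\cH^{-1}(\Omega)=0$, and $\Omega$ is a sheaf. The inclusion $\Omega\subset\cK$ gives a map of sheaves $\Omega\to V$. Let $F(\Omega)\in\cJ$ be its image. Its kernel $\cN$ is supported on $E$ and has no sections, since the map is injective on sections. Thus we have an exact sequence of modules
\begin{equation}\label{dec}
 0\to\Omega\to F(\Omega)\to N(\Omega)\to0,\qquad N(\Omega)=\cN[1]\in\cT .
\end{equation}
Conversely, let $\Omega\subset F$ be a submodule with $F/\Omega\in\cT$. Then $\Omega\to F$ is surjective as a map of sheaves, so $F(\Omega)=F$.

Let $\LL_F(v)$ be the variety of lattices with $F(\Omega)=F$ and $\dv N(\Omega)=v$. Put $\LL_F=\bigsqcup_v\LL_F(v)$.

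\begin{prop}\label{fiber}
\textup{(1)} $\LL_F(v)$ has pure dimension $d(\lambda-v)$. The components $\LL_{F,b}$ of $\LL_F$ are indexed by a subset $\B_F$ of $\B(\theta_0,\lambda)$. For $\Omega$ generic in $\LL_{F,b}$, the module $N(\Omega)$ is generic in $\Lambda_b$.

\textup{(2)} If $F$ is invertible on $\tC$, then $\B_F=\B(\theta_0,\lambda)$.

\textup{(3)} If $C$ is a curvette at $E_\ell$ and $V=K^s$, then $\B_F=\B(\theta_\ell,s\varpi_\ell)$.
\end{prop}

\begin{proof}
The spaces $\Hom(F,N)$ form a vector bundle of rank $(\lambda,v)$ over the open set $\Lambda(v)\cap\cT$. The variety $\LL_F(v)$ is the free quotient by $G_v$ of the open subset of surjective maps. So it has pure dimension $(\lambda,v)-(v,v)/2=d(\lambda-v)$. Its components correspond to those $b$ for which the generic $N\in\Lambda_b$ lies in $\cT$ and is a quotient of $F$.

Let $N=\cN[1]\in\cT$. A map $g\colon F\to N$ is onto if and only if
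\begin{equation}\label{inj}
 g^*\colon\Hom(N,S_i)\to\Hom(F,S_i)
\end{equation}
is injective for each $i$. These conditions on $g$ are open, so we may study them separately. For $i=0$ the source is zero. Let $i\in I_0$. The torsion free quotient of $\cN|_{E_i}$ is a vector bundle on $E_i\simeq\mathbb P^1$. Let $\mathcal Q=\bigoplus_{j=1}^m\cO_{E_i}(-\kappa_j)$, with $\kappa_j\ge1$, be its quotient by the summands of nonnegative degree. Then $\Hom(N,S_i)=\Hom(\mathcal Q,\cO_{E_i}(-1))$ has dimension $\sum\kappa_j$. By \eqref{ext}, the map \eqref{inj} depends only on the image of $g$ in $H^0(F^D\otimes\mathcal Q)$, and this image is arbitrary.

Choose a coordinate $w$ on $E_i$ with $\infty\notin\tC$. Then $T=H^0(F^D|_{E_i})$ is a $\CC[w]$-module of length $\lambda_i$. The image of $g$ is an element $(g_j)$ of $T^m$, and \eqref{inj} becomes
\[
 \bigoplus_j\CC[w]_{<\kappa_j}\to T,\qquad(p_j)\mapsto\sum p_jg_j .
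\]
Injectivity requires $\sum\kappa_j\le\lambda_i$, which proves (1).

If $F$ is invertible, so is $F^D$, and $T$ is a quotient of $\CC[w]$. The choice $g_j=w^{\kappa_1+\dots+\kappa_{j-1}}$ shows that $\sum\kappa_j\le\lambda_i$ is also sufficient. This proves (2).

In (3) we have $T=0$ for $i\ne\ell$. For $i=\ell$ we have $T=\CC^s$, with $w$ acting by a scalar. So the map can be injective exactly when $m\le s$ and all $\kappa_j$ are $1$. The last condition means $\Hom(\cN,\cO_{E_\ell}(-2))=0$. We conclude by Lemma~\ref{tors}(2).
\end{proof}

\subsection{Components}

\begin{thm}\label{equi}
In case \textup{(I)}, $\LL_\mu$ has pure dimension $\delta_{\tC}+d(\mu)$. The group $K^\times$ acts on $\Irr\LL$ through a free action of $\ZZ^r$, and the orbits are indexed by $\B(\theta_0,\lambda)$.
\end{thm}

\begin{proof}
The dimension of $\Hom(F,N)$ does not depend on $F$. So these spaces form a vector bundle over the reduced variety $\cJ\times(\Lambda(v)\cap\cT)$. The surjective maps modulo $G_v$ form a variety of pure dimension $\delta_{\tC}+d(\lambda-v)$. By \eqref{dec}, finitely many of these varieties together map bijectively onto $\LL_\mu$. Invertible sheaves are dense in $\cJ$, so Proposition~\ref{fiber}(2) gives the components.
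\end{proof}

In case (II), $\LL$ has infinite dimension as soon as some $s_k>1$, and we have to work modulo $G$. The next definition covers both cases.

\begin{defi}
Fix a locally free $F\in\cJ$. The \emph{components} of $\LL/G$ are the sets $Z_b=G\cdot\LL_{F,b}$ for $b\in\B_F$. We call $b$ the \emph{label} of $Z_b$ and put $\deg Z_b=\deg b$. The set of components is denoted by $\BB(V)$.
\end{defi}

Thus $\BB(V)=\Irr\LL/\ZZ^r$ in case (I). For a $G$-stable constructible set $S\subset\LL_\mu$, put
\[
 \dim_GS=\dim S-\delta_{\tC}\ \text{ in case (I)},\qquad\dim_GS=\dim(S\cap\LL_F)\ \text{ in case (II)}.
\]
We call $S$ \emph{negligible} if $\dim_GS<d(\mu)$. The components are precisely the atoms of the Boolean algebra of $G$-stable constructible sets modulo negligible ones.

In case (II), suppose that $V=V'\oplus V''$ comes from a partition of the branches. We then use the same terms for $\LL(V')\times\LL(V'')$, with the slice $\LL_{F'}\times\LL_{F''}$. Its components are the products of components.

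\begin{lem}\label{transfer}
Let $S\subset\LL_\mu$ and $S'\subset\LL'$ be $G$-stable and constructible, where $\LL'$ is $\LL_{\mu'}$ or $\LL(V')_{\mu'}\times\LL(V'')_{\mu''}$. Let $\tau\colon S\to S'$ be an equivariant constructible surjection. Suppose that its fibers are irreducible of dimension $\dim_G\LL_\mu-\dim_G\LL'$. Then $\tau^{-1}$ preserves negligible sets. Modulo such sets, it is a bijection from the components contained in $S'$ to those contained in $S$.
\end{lem}

\begin{proof}
We first check that an equivariant constructible map with fibers of constant dimension $e$ lowers $\dim_G$ by $e$. This is clear in case (I). In case (II) the source has two equivariant maps to $\cJ$, its own and the one coming from the target. We must show that their fibers have equal dimension. As $\LL_F$ is of finite type, the pair of maps takes values in finitely many $G$-orbits of $\cJ\times\cJ$. For each orbit, the fibers of the two projections to $\cJ$ are the Schubert cells of two opposite coweights. These have the same dimension, as required.

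Now let $R\subset S$ be $G$-stable and constructible. Let $R'\subset S'$ be the set of points over which $R$ is dense in the fiber. Then $R$ and $\tau^{-1}(R')$ differ by a set with fibers of smaller dimension, and such a set is negligible. So $\tau^{-1}$ is an isomorphism of the two Boolean algebras.
\end{proof}

\section{Crystal structure}

We make $\BB(V)$ a crystal, prove that it is simple, and show that direct sums give tensor products.

\subsection{Kashiwara operators}
For $Z\in\BB(V)$, let $\wt Z$, $\eps_i(Z)$ and $\varphi_i(Z)$ be the values at a generic lattice of $Z$.

\begin{thm}\label{crystal}
With these functions $\BB(V)$ is a regular crystal. If $\varphi_i(Z)>0$ and $\Omega$ is generic in $Z$, then the kernel of a generic map $\Omega\to S_i$ is generic in $\tf_iZ$.
\end{thm}

\begin{proof}
Let $J\subsetneq I$. The preprojective algebra $\Pi_J$ is a finite dimensional quotient of $\Pi$. Let $\tau_J\Omega/\Omega$ be the largest $\Pi_J$-submodule of $\cK/\Omega$. It has finite length, because its socle does. So $\tau_J\Omega$ is a lattice, and $\eps_j(\tau_J\Omega)=0$ for $j\in J$.

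Let $\Omega'$ be a lattice of weight $\nu$ with $\eps_j(\Omega')=0$ for $j\in J$. Its largest $\Pi_J$-quotient has no $\Ext^1$ to these $S_j$. So this quotient is the projective $\Pi_J$-module with top $\bigoplus S_j^{\nu(h_j)}$, and $\tau_J^{-1}(\Omega')$ is the variety of its quotients. This is Nakajima's Lagrangian quiver variety for $\g_J$. Its components are indexed by $c\in\B_J(\nu)\subset\B_J(\infty)$, and are given by the condition $\Omega'/\Omega\in\Lambda_c$ \cite{N1,S}. If $\wt c=-v$ in $\B_J(\infty)$, the component has dimension
\[
 (\nu,v)-(v,v)/2=d(\nu-v)-d(\nu).
\]
Applying Lemma~\ref{transfer} for each $\nu$ and $c$, we get a bijection
\begin{equation}\label{Jdec}
 \BB(V)\simeq\bigsqcup_{Z'}\B_J(\wt Z'),
\end{equation}
where $Z'$ runs over the components with $\eps_j(Z')=0$ for $j\in J$.

For $J=\{i\}$ we use \eqref{Jdec} to define $\te_i$ and $\tf_i$. The fibers of $\tau_i$ consist of the Grassmannians of the $S_i$-top of $\Omega'$, and $\eps_i(\Omega)$ is the codimension of the subspace. A generic hyperplane in a generic subspace is generic. This gives the stated description of $\tf_i$.

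For general $J$ and $j\in J$ we have $\tau_j\Omega/\Omega=\soc_j(\tau_J\Omega/\Omega)$. So \eqref{Jdec} preserves $\eps_j$ and $\te_j^{\max}$, and is an isomorphism of $J$-crystals.
\end{proof}

\begin{rem}\label{lift}
In case (I) the same proof works with the trivial group in place of $G$. It defines Kashiwara operators on $\Irr\LL$ which lift those of $\BB(V)$.
\end{rem}

\subsection{Simplicity}

\begin{prop}\label{simple}
The crystal $\BB(V)$ is simple.
\end{prop}

\begin{proof}
By Proposition~\ref{fiber}(1) and \eqref{chars}, its character is bounded by that of $W^{\mathrm{loc}}(\lambda)$. So all its weights are $\le\lambda$, and the only component of weight $\lambda$ is the orbit of the locally free $F$. This component is extremal, since $\lambda$ has maximal norm.

Let $Z$ be extremal, with weight $\nu$ dominant for $\g$. We must show that $\nu=\lambda$. Let $2\rho$ be the sum of the positive roots of $\g$. Take a reduced expression $s_{i_p}\cdots s_{i_1}$ of the translation which adds $(\xi,2\rho)\delta$ to each level $0$ weight $\xi$ of $\hat\g$. Its inversions have the form $-\alpha+k\delta$ with $\alpha$ a positive root of $\g$. So along this word each reflection raises or fixes a weight that starts out dominant for $\g$.

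Put $T=\tau_{i_p}\cdots\tau_{i_1}$. On generic lattices $\tau_i$ acts as $\te_i^{\max}$. For generic $\Omega\in Z$ and $F=F(\Omega)$, extremality therefore gives
\[
 \dv T^k\Omega/\Omega=k(\nu,2\rho)\delta,\qquad\dv T^kF/F=k(\lambda,2\rho)\delta\qquad(k\ge0).
\]
The operator $T$ preserves inclusions. Every $i\in I$ occurs in the word, so $T\Omega'/\Omega'$ contains the socle of $\cK/\Omega'$ for every lattice $\Omega'$. Thus $F\subset T^m\Omega$ for some $m$, and $T^k\Omega\subset T^kF\subset T^{k+m}\Omega$ for all $k$. Letting $k$ grow, we get $(\nu,\rho)=(\lambda,\rho)$. As $\nu\le\lambda$, this forces $\nu=\lambda$.
\end{proof}

\subsection{Tensor products}

\begin{thm}\label{tensor}
In case \textup{(II)}, let $V=V'\oplus V''$ come from a partition of the branches. Then $\BB(V)\simeq\BB(V')\otimes\BB(V'')$.
\end{thm}

\begin{proof}
For a lattice $\Omega$, put $\Omega'=\Omega\cap\cK'$ and let $\Omega''$ be the image of $\Omega$ in $\cK''$. The fiber of $\Omega\mapsto(\Omega',\Omega'')$ is $\Hom(\Omega'',\cK'/\Omega')$. Some element of $A$ kills $\cK''$ and is invertible on $\cK'$. So this fiber is $\Ext^1(\Omega'',\Omega')$. Both $\Hom(\Omega'',\Omega')$ and $\Ext^2(\Omega'',\Omega')$ vanish. Moreover $\chi(F(\Omega''),F(\Omega'))=0$, as the supports are disjoint in $Y$. Put $v'=\dv N(\Omega')$ and $v''=\dv N(\Omega'')$. By \eqref{dec} the fiber has dimension
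\[
 -\chi(\Omega'',\Omega')=(\lambda',v'')+(\lambda'',v')-(v',v'').
\]
This is $d(\wt\Omega)$ minus the corresponding numbers for $\Omega'$ and $\Omega''$. So Lemma~\ref{transfer} gives a bijection $Z\leftrightarrow(Z',Z'')$, under which weights add.

Consider the exact sequence
\[
 0\to\Hom(\Omega'',S_i)\to\Hom(\Omega,S_i)\to\Hom(\Omega',S_i)\xrightarrow{\ \partial\ }\Ext^1(\Omega'',S_i).
\]
The map $\partial$ is the image of the extension class under the projection of $\Omega'$ to its $S_i$-top. As $\Ext^2(\Omega'',-)=0$, every linear map occurs as $\partial$. So $\partial$ has maximal rank for generic $\Omega$, and
\[
 \varphi_i(Z)=\varphi_i(Z'')+\max\bigl(0,\varphi_i(Z')-\eps_i(Z'')\bigr).
\]
If $\varphi_i(Z')>\eps_i(Z'')$, a generic map $\Omega\to S_i$ is nonzero on $\Omega'$. Passing to its kernel keeps $\Omega''$ and $\tau_i\Omega'$, and raises $\eps_i(\Omega')$ by $1$. So $\tf_iZ$ corresponds to $(\tf_iZ',Z'')$. Otherwise every map $\Omega\to S_i$ factors through $\Omega''$, and we get $(Z',\tf_iZ'')$. This is the tensor product rule.
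\end{proof}

\section{Realization of the level $0$ crystals}

We first show that the crystal does not change when the curve is deformed (Proposition~\ref{deform}). We then compute it for a very general curve.

\subsection{Very general curves}
In this section $V=K^s$, where either $s=1$ or $C$ is a curvette. Put $\nu_i=\tC\cdot E_i$, so that $\lambda_i=s\nu_i$, and let
\[
 P^+=\bigoplus_{i\in I_0}P_i^{\nu_i},\qquad P^-=P_0^{m},\qquad m=\sum a_i\nu_i .
\]
By \eqref{wtF}, $\cO_{\tC}$ has a projective resolution $0\to P^-\xrightarrow{\psi}P^+\to\cO_{\tC}\to0$. We take $F=(\Coker\psi)^s$.

Put $H_k=\Hom(P^-,P^+/\rad^kP^+)$, a finite dimensional space. Choose a map $\psi^\circ\colon P^-\to P^+$ whose image in each $H_k$ is generic. For instance, take its coefficients algebraically independent over a countable field of definition of the varieties below. We will use genericity in the following form. If $O$ is a given dense open subset of a variety over $H_k$, then $O$ is dense in the fiber over $\psi^\circ$.

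The bundle $P^+$ is globally generated of rank $m$. By Bertini's theorem, as in \cite{AV}, the restriction of $\det\psi^\circ$ to $\bigcup E_i$ has only simple zeros, at smooth points. So $\det\psi^\circ=0$ is the strict transform of a union $C^\circ$ of curvettes, with $\nu_i$ of them at $E_i$. The sheaf $\Coker\psi^\circ$ is invertible on this strict transform. We call $C^\circ$ a \emph{very general curve}. We put $F^\circ=(\Coker\psi^\circ)^s$, and mark the other objects attached to it in the same way. By Proposition~\ref{fiber}, $\B_F=\B_{F^\circ}$.

\subsection{Independence of the curve}

\begin{prop}\label{deform}
The bijection $Z_b\mapsto Z_b^\circ$ is an isomorphism $\BB(V)\simeq\BB(V^\circ)$.
\end{prop}

\begin{proof}
It preserves weights. Let $i\in I_0$ and $\Omega\in\LL_F$. As $\eps_i(F)=0$, we have $\tau_i\Omega/\Omega=\soc_iN(\Omega)$. So $\eps_i(Z_b)=\eps_i(b)$, and $\te_i^{\max}Z_b$ has the label $\te_i^{\max}b$. The same holds for $Z_b^\circ$. It remains to treat $i=0$.

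Take $k$ large. Let $\mathbf E_b$ be the variety of triples $(\bar\psi,N,g)$ such that
\begin{enumerate}
\item $\bar\psi\in H_k$, $N\in\Lambda_b\cap\cT$, and $\bar\psi^*\colon\Hom(P^+,N)\to\Hom(P^-,N)$ is onto;
\item $g\colon(P^+)^s\to N$ is onto and kills the image of $\bar\psi^{\oplus s}$.
\end{enumerate}
It is open in a vector bundle over an open subset of $H_k\times\Lambda_b$, so it is irreducible. Modulo base change in $N$, its fibers over $\psi$ and $\psi^\circ$ are $\LL_{F,b}$ and $\LL_{F^\circ,b}$. At each point, consider the space $D$ of maps $\Ker g\to S_0$ which kill the image of $\bar\psi^{\oplus s}$. On the two fibers, $D=\Hom(\Omega,S_0)$. Its dimension is upper semicontinuous on $\mathbf E_b$, so $\varphi_0(Z_b)\ge\varphi_0(Z_b^\circ)$. But the sum of $\varphi_0$ over a regular crystal depends only on its character. Hence equality holds for every $b$, and the same follows for $\eps_0$.

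Now suppose that $\eps_0(Z_b)=0$, and let $0\le j\le\varphi_0(Z_b)$. We must show that $\tf_0^jZ_b$ and $\tf_0^jZ_b^\circ$ have the same label. Over the open subset of $\mathbf E_b$ where $\dim D=\varphi_0(Z_b)$, the $j$-dimensional subspaces of $D$ form an irreducible Grassmann bundle $\mathbf E_{b,j}$. It carries a family of modules $N_j$, the quotients of $(P^+)^s$ by the common kernel of the subspace.

Over $\psi$ we have $N_j=F/\Omega_j$, and at a generic point of this fiber $\Omega_j$ is generic in $\tf_0^jZ_b$. Taking cohomology sheaves gives
\[
 \cH^0(N_j)=F/F(\Omega_j),\qquad\cH^{-1}(N_j)[1]=N(\Omega_j).
\]
Let $e(b,j)$ be the length of the first sheaf. Then
\[
 \deg\tf_0^jZ_b=\deg b+j-e(b,j).
\]
The same holds over $\psi^\circ$, with a number $e^\circ(b,j)$. The formation of $\cH^0(N_j)$ commutes with base change, and its support is proper over the base. So its length is upper semicontinuous, and $e(b,j)\ge e^\circ(b,j)$. When $(b,j)$ varies, $\tf_0^jZ_b$ runs once through $\BB(V)$. The sum of the degrees is $\sum_{b\in\B_F}\deg b$ for both curves. Therefore $e(b,j)=e^\circ(b,j)$ for all $b$ and $j$.

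So the generic points of both fibers lie in the open set $O\subset\mathbf E_{b,j}$ where $\cH^0(N_j)$ has minimal length. On $O$ these sheaves form a flat family. Hence the submodules $\cH^{-1}(N_j)[1]$ form a subbundle of $N_j$. At a generic point of $O$ this submodule lies in $\Lambda_c$, where $c$ is the label of $\tf_0^jZ_b^\circ$. Since $O$ is irreducible and $\Lambda_c$ is closed, this holds on all of $O$. In particular $N(\Omega_j)\in\Lambda_c$. But $N(\Omega_j)$ is generic in the component given by the label of $\tf_0^jZ_b$. So this label is $c$.
\end{proof}

\subsection{Sheaves of rank one}

\begin{thm}\label{main}
For every reduced curve $C\subset X$ and $V=K$ there is an isomorphism of crystals
\[
 \Irr\LL/\ZZ^r=\BB(V)\simeq\bigotimes_{i\in I_0}(B^{i,1})^{\otimes(\tC\cdot E_i)} .
\]
Moreover $\sum_{Z\in\BB(V)}t^{\deg Z}e^{\wt Z}=\operatorname{ch}_tW^{\mathrm{loc}}(\lambda)$.
\end{thm}

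\begin{proof}
The character is given by Theorem~\ref{equi} and \eqref{chars}. For the isomorphism we may assume $\psi=\psi^\circ$, by Proposition~\ref{deform}.

For $v\in Q^+$ and large $k$, let $\mathbf I(v)$ be the variety of triples $(N,g,\bar\psi)$. Here $N\in\Lambda(v)$, the map $g\colon P^+\to N$ is onto, and $\bar\psi\in H_k$ satisfies $g\bar\psi=0$. We no longer ask that $N\in\cT$. As $g$ is onto, $\mathbf I(v)$ is a vector bundle over the variety of pairs $(N,g)$. The latter is open in a trivial bundle over $\Lambda(v)$. So each component of $\mathbf I(v)$ dominates some $\Lambda_c$.

At a generic point of such a component we have $\Ext^1(S_i,\Ker g)\simeq\Hom(S_i,N)$, of dimension $\eps_i(c)$. Computing $\chi(\Ker g,S_i)$, we obtain
\[
 \dim\Hom(\Ker g,S_i)=\varphi_i(c)+\dim\Hom(P^+,S_i).
\]
The map which $\bar\psi$ induces from the top of $P^-$ to the top of $\Ker g$ is generic. So the maps $\Ker g\to S_i$ which kill the image of $\bar\psi$ form a space of dimension $\max(0,\varphi_i(c)+\lambda(h_i))$.

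Let $Z\in\Irr\LL$ consist of sublattices $\Omega\subset F$ with $\dv F/\Omega=v$. It is a component of the variety of all such sublattices, which is the fiber of $\mathbf I(v)$ over $\psi^\circ$ modulo $G_v$. So a generic point of $Z$ comes from a generic point of a component of $\mathbf I(v)$. Hence $F/\Omega$ is generic in some $\Lambda_{c(Z)}$, and by \eqref{phi},
\begin{equation}\label{key}
 \varphi_i(Z)=\varphi_i\bigl(c(Z)\otimes t_\lambda\otimes u_{-\infty}\bigr).
\end{equation}

Suppose that this number is positive. Let $\Omega_1$ be the kernel of a generic map $\Omega\to S_i$. It is generic in $\tf_iZ$ (Remark~\ref{lift}), so $\tf_iZ$ also consists of sublattices of $F$. As $\Ext^1(S_i,S_i)=0$, the module $\soc_i(F/\Omega_1)$ is the preimage of $\soc_i(F/\Omega)$. Its length is larger by $1$, and the two quotients by $\soc_i$ coincide. Thus $c(\tf_iZ)=\tf_ic(Z)$.

Start from the component $Z_0=\{F\}$, for which $c(Z_0)=u_\infty$. By \eqref{key} and induction, a word in the $\tf_i$ kills $Z_0$ if and only if it kills $u_\infty\otimes t_\lambda\otimes u_{-\infty}$. We conclude by \eqref{words} and Lemma~\ref{auto}.
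\end{proof}

\section{Kirillov--Reshetikhin crystals}

We turn to higher rank. Let $C$ be a curvette at $E_\ell$, and put $\BB^{\ell,s}=\BB(K^s)$. By Proposition~\ref{deform} this crystal does not depend on the curvette.

\begin{thm}\label{KR}
\textup{(1)} For all $\ell$ and $s$, the crystal $\BB^{\ell,s}$ is simple and
\[
 \sum_{Z\in\BB^{\ell,s}}t^{\deg Z}e^{\wt Z}=\operatorname{ch}_tW^{\mathrm{KR}}(s\varpi_\ell).
\]
As an $I_0$-crystal, it is the crystal of the Kirillov--Reshetikhin module restricted to $U_q(\g)$.

\textup{(2)} In case \textup{(II)}, let the branch $C_k$ be a curvette at $E_{\ell_k}$. Then for any ordering of the branches,
\[
 \BB(V)\simeq\BB^{\ell_1,s_1}\otimes\dots\otimes\BB^{\ell_r,s_r}.
\]
In particular there are unique isomorphisms $\BB^{\ell,s}\otimes\BB^{\ell',s'}\simeq\BB^{\ell',s'}\otimes\BB^{\ell,s}$, and they satisfy the Yang--Baxter equation.

\textup{(3)} We have $\BB^{\ell,s}\simeq B^{\ell,s}$ if $s=1$, if $a_\ell=1$, or if $\g$ is of type $A$ or $D$.
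\end{thm}

\begin{proof}
Part (1) follows from Theorem~\ref{crystal}, Propositions~\ref{simple} and~\ref{fiber}(3), and \eqref{chars}. Part (2) follows from Theorem~\ref{tensor}, since a simple crystal has no nontrivial automorphism.

In (3), the case $s=1$ is Theorem~\ref{main}. In the other cases $B^{\ell,s}$ exists by \cite{KKMMNN,OS}. It is regular and has the same character as $\BB^{\ell,s}$. So for each $j\in I$ there is a weight preserving isomorphism of $(I\setminus\{j\})$-crystals $\Psi_j\colon B^{\ell,s}\to\BB^{\ell,s}$. It is enough to show that two of them coincide.

Suppose that $a_\ell=1$, which covers type $A$. The character is that of the simple $\g$-module of highest weight $s\varpi_\ell$. The parabolic subalgebra of type $I_0\setminus\{\ell\}$ has an abelian nilradical, and it is classical that this module is multiplicity free for its Levi factor. Hence $\Psi_0=\Psi_\ell$.

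For type $D_n$ and $2\le\ell\le n-2$ we use the uniqueness theorem \cite[Proposition~6.1]{OS}; see also \cite[\S5.1]{FOS}. It says that $\Psi_0=\Psi_1$ for any two such isomorphisms from $B^{\ell,s}$ to a regular crystal.
\end{proof}

\section{Monomials and examples}

\subsection{Monomial crystals}
Let $C$ be a curvette at $E_\ell$ and $V=K$. For the second part of the next statement, assume that the diagram of $\hat\g$ has no odd cycle. Fix a shift $(\le,\phi)$ on $I$ in the sense of \cite{HN}, and use the variables $Y_{i,l}$ and $A_{i,l}$ of that paper. It is proved there that $M=Y_{\ell,\phi(\ell)}Y_{0,\phi(0)}^{-a_\ell}$ generates a monomial crystal $\mathcal M(M)\simeq\B(\varpi_\ell)$.

Let $N$ be a module of finite length. Run through $I$ repeatedly in decreasing order. At the vertex $i$, replace the module by the kernel of its projection to its $S_i$-top. Let $v_{i,k}(N)$ be the length removed at the $(k+1)$st visit to $i$.

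\begin{cor}\label{mono}
\textup{(1)} $\Irr\LL\simeq\B(\varpi_\ell)$, and multiplication by a uniformizer of $K$ is $z_\ell^{-1}$.

\textup{(2)} Let $C$ be very general, and let $Z\ne0$ be obtained from $\{F\}$ by a word in the $\tf_i$. Then the monomial of $Z$ in $\mathcal M(M)$ is
\[
 M\prod_{i\in I,\ k\ge0}A_{i,\phi(i)+2k+1}^{-v_{i,k}(F/\Omega)}\qquad(\Omega\text{ generic in }Z).
\]
Every $z_\ell$-orbit in $\mathcal M(M)$ contains such a monomial.
\end{cor}

\begin{proof}
(1) Lift the weights of lattices to the weight lattice of $\hat\g$ by using the dimension vector relative to $F$. A uniformizer commutes with the Kashiwara operators and lowers this weight by $\delta$. So $\Irr\LL$ is the affinization of $\BB(V)\simeq B^{\ell,1}$.

(2) By the proof of Theorem~\ref{main}, $Z$ corresponds to $c\otimes t_{\varpi_\ell}\otimes u_{-\infty}$, where $F/\Omega$ is generic in $\Lambda_c$. By the embedding of \cite[\S2.3]{HN}, the exponents of the $A^{-1}$ are the coordinates of $c$ in Kashiwara's embedding of $\B(\infty)$. These are the successive values of the $\eps_i^*$, which are the $v_{i,k}(F/\Omega)$. The last assertion follows from the first paragraph of the proof of Lemma~\ref{auto}.
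\end{proof}

\subsection{Quiver varieties of finite type}
Let $C$ be any reduced curve and $V=K$. Let $v\in\sum_{i\in I_0}\ZZ_{\ge0}\alpha_i$ and $\mu=\lambda-v$. Every module of dimension vector $v$ lies in $\cT$. So $\LL_F(v)$ is the part of weight $\mu$ of $\tau_{I_0}^{-1}(F)$. This is the Lagrangian quiver variety of $\g$ for the weights $\lambda$ and $\mu$.

\begin{cor}\label{betti}
The number of elements of $\Irr\LL_\mu/\ZZ^r$ of degree $k$ is $\dim H_{2d(\mu)-2k}(\LL_F(v))$. Their total number is the number of monomials of weight $\mu$, with multiplicity, in the $q$--character of a product of fundamental representations of highest weight $\lambda$.
\end{cor}

\begin{proof}
By \cite{KN}, this homology group is the part of degree $k$ and weight $\mu$ of $W^{\mathrm{loc}}(\lambda)$. Both assertions now follow from Theorem~\ref{main}.
\end{proof}

For example, let $\g$ be of type $D$ or $E$, and let $C$ be a curvette at the node adjacent to $0$. Then $\LL_0$ has dimension $1$. Modulo $z_\ell$ it has $n+1$ components. They are the projective lines $\tf_j\{\Omega\}$ for $j\in I$, where $\Omega$ has weight $\alpha_j$. The $n$ lines of degree $0$ form the exceptional fiber. The remaining line has degree $1$, and is the trivial $I_0$-component of $B^{\ell,1}$.

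\subsection{Affine Springer fibers}
Let $\gamma\in\mathfrak{gl}_d(\CC((t)))$ be regular semisimple and topologically nilpotent. Let $\Gamma$ be cyclic of order $m>d$. The assignments
\[
 x^m\mapsto t,\qquad xy\mapsto\gamma,\qquad y^m\mapsto\gamma^m/t
\]
define a curve $C$ with $K=\CC((t))[\gamma]$. A point of $\LL(K)$ is a chain of $\CC[[t]]$-lattices $L_j\subset K$ ($j\in\ZZ$) with
\[
 L_{j-1}\subset L_j,\qquad L_{j-m}=tL_j,\qquad\gamma L_j\subset L_{j-1}.
\]
Its weight is given by the composition $(\dim L_j/L_{j-1})$ of $d$. Number the $E_i$ so that $t$ vanishes to order $i$ on $E_i$. Then $d=\sum i\lambda_i$, and $B^{i,1}$ has the character of $\bigwedge^i\CC^m$.

Theorem~\ref{main} says that the components of all these varieties of chains, modulo the centralizer of $\gamma$, form the tensor product of column crystals $B_\lambda$. A composition with parts $0$ and $1$ gives the affine Springer fiber of $\gamma$ in the affine flag variety. Modulo the centralizer, it therefore has $d!/\prod_i(i!)^{\lambda_i}$ components. In \cite{KT} this number is computed from the minimal reduction type of $\gamma$, by means of orbital integrals.

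\section{Discussions}

(1) In type $E$ with $a_\ell>1$ and $s>1$, Theorem~\ref{KR} gives a simple crystal with the expected graded character and with combinatorial $R$-matrices. We expect it to be the crystal of the Kirillov--Reshetikhin module. Our argument uses that module only through its character, so it does not prove this.

(2) Hernandez and Nakajima found, in examples, bijections between level $0$ monomial crystals and the monomials of $q$--characters. Corollary~\ref{betti} puts the two sets on one variety: the first indexes the components of $\LL$, and the second counts the homology of its stratum of degree $0$. We obtain the equality of their sizes in each degree. We do not obtain a bijection, and it would be interesting to know whether a natural one exists.

\end{document}
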